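\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[british]{babel}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\de}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hd}{\mathcal{H}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Sharp energy asymptotics for transport networks\\ between general measures}
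\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Urban planning and branched transport both reduce to Wasserstein-1 transport when a parameter $\eps$ tends to zero. Brancolini and Wirth determined the excess energy up to constant factors for uniform measures on two parallel cubes. We determine its leading term, and we do so for general sources and sinks.

For branched transport in $\R^n$ the leading term is $\frac{n-1}2W_1\,\eps|\log\eps|$ as soon as one of the two measures has a density, either in space or on a hyperplane that misses the support of the other. For urban planning in every dimension $n\geq3$ we prove an asymptotic formula for arbitrary compactly supported measures on two parallel hyperplanes. In three dimensions the formula is explicit up to one universal constant. This constant is the value of a problem about nested partitions of the plane, and it lies between $0.575$ and $0.607$.

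\bigskip\noindent\textbf{Keywords:} micropatterns, branched transport, urban planning, sharp asymptotics, quantization

\bigskip\noindent\emph{MSC:} 49Q20, 49Q22, 90B10
\end{abstract}

\section{Introduction}

An energy scaling law gives the minimum of a pattern-forming energy up to a constant factor. Since the work of Kohn and M\"uller \cite{KM94}, such laws have been the main tool for explaining branched microstructures. They cannot compare two patterns whose energies differ by a bounded factor, and they say little about how the energy depends on the data. For both purposes one needs the leading term of the energy.

This article is concerned with two models of transport networks, urban planning \cite{BB05} and branched transport \cite{Xia03,MSM03}. Both reward particles for travelling together, to a degree measured by $\eps>0$. Urban planning has a second parameter $a>1$, the price of travelling outside the network. Let $\Delta\Ecal$ and $\Delta\Mcal$ denote the amounts by which the two minimal energies exceed the Wasserstein distance between source and sink. Brancolini and Wirth \cite{BW17} took as source and sink the measures of unit density on $A\times\{0\}$ and $A\times\{1\}$, where $A\subset\R^{n-1}$ is a cube. They proved that for small $\eps$, up to constant factors,
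\[
\Delta\Mcal\asymp|A|\,\eps|\log\eps|,\qquad
\Delta\Ecal\asymp|A|\min\{a-1,g\},\qquad
g=\begin{cases}
\eps^{2/3}&n=2,\\
\sqrt\eps\,\big(\sqrt a+\big|\log\frac{a-1}{\sqrt\eps}\big|\big)&n=3,\\
\sqrt a\,(a-1)^{\frac{n-3}{2(n-1)}}\eps^{\frac1{n-1}}&n\geq4.
\end{cases}
\]
They also argued, without a full proof, that these laws should persist for non-uniform densities and for a point source. A second proof of the planar lower bounds is given in \cite{BRW18}. We strengthen these results as follows.
\begin{itemize}
\item For urban planning with $n\geq3$ we find the leading term of $\Delta\Ecal$ for \emph{any} two compactly supported measures of equal mass on the two hyperplanes (Theorem~\ref{thm:UP}). It depends only on their absolutely continuous parts and on the slopes of the optimal transport rays.
\item For branched transport we find the leading term of $\Delta\Mcal$ explicitly in every dimension (Theorem~\ref{thm:BT}). Here no slab geometry is needed, and one of the two measures is arbitrary. For bounded densities the remainder is $O(\eps)$, which is the best possible order.
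\end{itemize}

Several ingredients come from earlier work. For $n=3$ we pass through a reduced energy consisting of the number of pipes and a quadratic kinetic term. An energy of this type was derived for superconductors in \cite{CGOS18}. Goldman \cite{Go20} found exact minimisers in one horizontal dimension, and in them every branch aims at the barycentre of the set it serves. We use this principle, in the form of the identity behind Hardy's inequality, to turn the network problem into a hierarchical quantization problem. The comb construction and the area estimate which give the coefficient of $\sqrt a$ are those of the planar average distance problem, see Mosconi and Tilli \cite{MT05}. The passage from cubes to general measures by subadditivity is familiar from Zador's theorem \cite{GL00}. Pegon and Petrache \cite{PP23} proved a branched version of that theorem, in which the exponent is fixed and the number of sources grows. Finally, a related expansion for the entropic regularisation of Monge's problem is due to Nutz and Zhong \cite{NZ26}.

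Section~\ref{sec:models} recalls the models, introduces two cell problems and states the results. The upper bounds are proved in Section~\ref{sec:upper} and the lower bounds in Section~\ref{sec:lower}. Section~\ref{sec:discussion} lists what remains open.

\subsection{Preliminaries: notation, rays and excess}

\begin{itemize}
\item \textbf{Coordinates.} We put $d=n-1$ and write points of $\R^n$ as $(x,t)\in\R^d\times\R$. We call $t$ the \emph{height}.
\item \textbf{Sets.} $|B|$ is the Lebesgue measure of $B\subset\R^d$, and $B^r$ is its closed $r$-neighbourhood. The point $[x]_w\in w\Z^d$ is obtained by rounding down the coordinates of $x$.
\item \textbf{Slopes.} For $v\in\R^d$ let $\jb v=\sqrt{1+|v|^2}$ and $e_v=(v,1)/\jb v$. The map $v\mapsto e_v$ is $1$-Lipschitz.
\item \textbf{Excess.} If $u$ is $1$-Lipschitz and $\gamma$ is a Lipschitz curve from $z$ to $z'$, let $\ex_u(\gamma)=\len\gamma-u(z')+u(z)$. This is nonnegative and additive along curves. For $u(z)=e_v\cdot z$ we write $\ex_v$.
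\item \textbf{Constants.} $C$ depends only on $n$, on a bound for the supports and for the slopes of the rays, and, in urban planning with $n\geq4$, on $a$. The symbols $O(\cdot)$ and $o(\cdot)$ may depend on everything that is held fixed in the limit.
\end{itemize}

Let $\mu_0,\mu_1$ be compactly supported measures on $\R^n$ of equal finite mass. Their Wasserstein distance $W_1$ is the minimum of $\int|z-z'|\de\Pi$ over all couplings $\Pi$. By Kantorovich duality there is a $1$-Lipschitz \emph{potential} $u$ with $\int u\de(\mu_1-\mu_0)=W_1$. If $\Pi$ is optimal and $(z,z')\in\spt\Pi$, then $u(z')-u(z)=|z'-z|$, and the segment from $z$ to $z'$ is called a \emph{ray}. The following property of rays is classical, compare \cite{CFM02}.

\begin{lemma}[Directions of rays]\label{lem:rays}
Let $z,z'$ lie on rays with unit directions $e,e'$, each at distance at least $\rho$ from the ends of its ray. Then $|e-e'|\leq|z-z'|/\rho$.
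\end{lemma}
\begin{proof}
With $h=z-z'$ we have
\begin{align*}
4\rho&=u(z+\rho e)-u(z'-\rho e')+u(z'+\rho e')-u(z-\rho e)\\
&\leq|\rho(e+e')+h|+|\rho(e+e')-h|\leq2\sqrt{4\rho^2-\rho^2|e-e'|^2+|h|^2}.\qedhere
\end{align*}
\end{proof}

\begin{lemma}[Excess]\label{lem:excess}
\begin{enumerate}
\item[(i)] For $\zeta\in\R^n$, $|e|=1$ and any $l>0$ we have $|\zeta|-e\cdot\zeta\leq|\zeta-le|^2/(2l)$.
\item[(ii)] A curve of length $l$ from $(x,0)$ to $(x+tv+h,t)$, $t\geq0$, satisfies $|h|^2\leq Cl\ex_v$ and $l\leq C(t+\ex_v)$.
\item[(iii)] A curve of length $l$ satisfies $|\ex_v-\ex_{v'}|\leq l|v-v'|$ and $\ex_v\leq2\ex_{v'}+l|v-v'|^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) is the inequality $2l|\zeta|\leq|\zeta|^2+l^2$. In arclength, $\ex_v=\int(1-e_v\cdot\dot\gamma)=\frac12\int|\dot\gamma-e_v|^2$, which gives (iii). By Cauchy--Schwarz it also gives $|(tv+h,t)-le_v|^2\leq2l\ex_v$. Hence $|t-l/\jb v|\leq\sqrt{2l\ex_v}$ and $|h|\leq(1+|v|)\sqrt{2l\ex_v}$, and (ii) follows.
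\end{proof}

For a graph $t\mapsto(X(t),t)$ we have $\ex_v=\int\psi_v(\dot X)\de t$, where $\psi_v(p)=\jb p-\jb v-\frac v{\jb v}\cdot(p-v)$. Let $q$ be the quadratic form given by the Hessian of $\jb\cdot$ at some $\bar v$. Then $q\leq|\cdot|^2$ and $\det q=\jb{\bar v}^{-d-2}$. Taylor's formula and convexity give
\begin{gather}
\tfrac1C\min\{|p-v|^2,|p-v|\}\leq\psi_v(p)\leq\tfrac12|p-v|^2,\label{eq:psi1}\\
\big|\psi_v(p)-\tfrac12q(p-v)\big|\leq C\eta\,q(p-v)\qquad\text{if }|p-\bar v|,|v-\bar v|\leq\eta\leq1.\label{eq:psi2}
\end{gather}

\section{Transport networks and their energy asymptotics}\label{sec:models}

\subsection{Urban planning}

For a network $\Sigma\subset\R^n$ let $d_\Sigma(z,z')$ be the infimum of $\len\gamma+(a-1)\len(\gamma\setminus\Sigma)$ over all curves from $z$ to $z'$. Here $\len(\gamma\setminus\Sigma)$ is the length travelled outside $\Sigma$, and injective curves suffice. The minimal energy and the excess energy are
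\[
\Ecal^{\eps,a}=\inf_{\Sigma,\Pi}\Big\{\int d_\Sigma\de\Pi+\eps\hd^1(\Sigma)\Big\},\qquad\Delta\Ecal=\Ecal^{\eps,a}-W_1,
\]
where $\Pi$ ranges over the couplings of $\mu_0$ and $\mu_1$. Our constructions use \emph{polygonal} networks, that is, finite unions of segments, and our lower bounds hold for all Borel sets $\Sigma$. We abbreviate $\ex^\Sigma_u(\gamma)=\ex_u(\gamma)+(a-1)\len(\gamma\setminus\Sigma)$, and likewise $\ex_v^\Sigma$.

In this model we always take
\begin{equation}\label{eq:slab}
\mu_0=\nu_0\otimes\delta_0,\qquad\mu_1=\nu_1\otimes\delta_1,
\end{equation}
where $\nu_0,\nu_1$ are compactly supported measures on $\R^d$ of equal finite mass. The density of the absolutely continuous part of $\nu_i$ is denoted by $f_i$. We fix a coupling $\Pi$ that is optimal for $W_1$ and regard it as a measure on pairs $(x,y)\in\R^d\times\R^d$. The ray $(x,y)$ has slope $v=y-x$.

We also fix a particular potential. Let $D$ be a closed ball with both supports in its interior. Starting from any potential $\tilde u$, put
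\[
u'(z)=\max_{z'\in D\times\{1\}}\big(\tilde u(z')-|z-z'|\big),\qquad u(z)=\min_{z'\in D\times\{0\}}\big(u'(z')+|z-z'|\big).
\]
Neither step lowers the dual objective, so $u$ is a potential. Since $u=u'$ on $D\times\{0\}$, both $u_0=u(\cdot,0)$ and $-u(\cdot,1)$ are semiconvex on $D$. Let $\Omega_K$ be the set of $x\in\spt\nu_0$ at which $u_0$ is differentiable and
\begin{equation}\label{eq:OmegaK}
|u_0(x+h)-u_0(x)-\nabla u_0(x)\cdot h|\leq K|h|^2\qquad\text{for all }h\in\R^d.
\end{equation}
By Alexandrov's theorem, and because $u_0$ is Lipschitz, the sets $\Omega_K$ exhaust $\spt\nu_0$ up to a Lebesgue null set.

\begin{lemma}[Slope field]\label{lem:slope}
Exactly one ray starts at each $x\in\Omega_K$. Its slope $v_0(x)$ does not depend on $\Pi$, and $v_0$ is Lipschitz on $\Omega_K$. With $v=v_0(x)$, every point $z=(x+tv+h,t)$ with $t\geq0$ satisfies
\begin{equation}\label{eq:freeze}
u(z)-u(x,0)\leq e_v\cdot(z-(x,0))+K|h|^2.
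\end{equation}
\end{lemma}
\begin{proof}
For a ray $(x,y)$ we have $u_0(x+h)\geq u(y,1)-\jb{y-x-h}$, with equality at $h=0$. Hence $\nabla u_0(x)=v/\jb v$, which determines $v$. Comparing \eqref{eq:OmegaK} for two base points $x,x'$ at the points $x'$ and $x'+h$, where $|h|=|x-x'|$, gives $|\nabla u_0(x)-\nabla u_0(x')|\leq6K|x-x'|$. Finally, \eqref{eq:freeze} follows from $u(z)\leq u_0(x+h)+t\jb v$ and \eqref{eq:OmegaK}.
\end{proof}

In the same way, $v_1(y)=x-y$ is defined for Lebesgue almost every $y\in\spt\nu_1$. Everything we prove for the lower half of the slab applies to the upper half after the reflection $t\mapsto1-t$.

\subsection{Branched transport}

An \emph{irrigation pattern} is a measurable family of absolutely continuous curves $\chi_p:I=[0,1]\to\R^n$, indexed by the particles $p$ of a finite atomless standard measure space $(\Gamma,P)$. The mass passing through a point $z$ is $m_\chi(z)=P(\{p:z\in\chi_p(I)\})$. We set
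\[
\Mcal^\eps=\inf_\chi\int_\Gamma\int_Im_\chi(\chi_p(t))^{-\eps}|\dot\chi_p(t)|\de t\de P(p),\qquad\Delta\Mcal=\Mcal^\eps-W_1.
\]
The infimum is over all patterns for which $\chi_p(0)$ and $\chi_p(1)$ have distributions $\mu_0$ and $\mu_1$, and $\infty\cdot0=0$. Multiplying lengths by $l$ and masses by $m$ multiplies $\Mcal^\eps$ by $lm^{1-\eps}$.

\subsection{Two cell problems}

\begin{definition}[Hierarchies and the constant $\kappa$]
A \emph{hierarchy} on a bounded Borel set $B\subset\R^2$ is a family $(\Pcal_t)_{\sigma\leq t\leq\tau}$ of finite Borel partitions of $B$ which become coarser as $t$ grows. Let $N(t)$ be the number of cells of $\Pcal_t$. Let $M_t(x)$ be the barycentre of the cell containing $x$, or a fixed point of that cell if it is a null set. Put $V(t)=\int_B|x-M_t(x)|^2\de x$. The \emph{cost} of the hierarchy is
\[
\int_\sigma^\tau\Big(N(t)+\frac{V(t)}{2t^2}\Big)\de t,
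\]
and $F(B;\sigma,\tau)$ is the infimum of the cost. We define
\[
h(L)=\inf_{\sigma>0}F([0,1]^2;\sigma,e^L\sigma),\qquad\kappa=\sup_{L>0}\frac{h(L)}L=\lim_{L\to\infty}\frac{h(L)}L.
\]
\end{definition}

The last equality is Fekete's lemma, since splitting the time interval shows that $h$ is superadditive. As a function of $B$, $F$ is monotone, subadditive and translation invariant. Moreover $F(\lambda B;\lambda^2\sigma,\lambda^2\tau)=\lambda^2F(B;\sigma,\tau)$.

\begin{definition}[Boundary layer constant]
Let $d\geq3$, $a>1$, $v\in\R^d$ and $T\geq1$. For a polygonal network $\Sigma$ let $\phi_\Sigma(x)$ be the infimum of $\ex_v^\Sigma$ over all curves from $(x,0)$ to height $T$. We define
\[
G_T(B)=\inf_\Sigma\Big\{\hd^1(\Sigma)+\int_B\phi_\Sigma\de x\Big\},\qquad
\theta_T(a,v)=\inf_{R>0}\frac{G_T([0,R]^d)}{R^d},\qquad\theta(a,v)=\sup_{T\geq1}\theta_T(a,v).
\]
\end{definition}

The set function $G_T$ is also monotone, subadditive and translation invariant, and it increases with $T$. We will see in Lemmas~\ref{lem:theta} and \ref{lem:rough} that $1/C\leq\theta\leq C$.

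\subsection{The sharp asymptotics}

\begin{theorem}[Energy asymptotics for urban planning]\label{thm:UP}
Let $\mu_0,\mu_1$ be any measures of the form \eqref{eq:slab}.
\begin{enumerate}
\item[(i)] Let $n=3$. Suppose that $\eps\to0$ and that $a>1$ varies in any way such that $\sqrt\eps/(a-1)\to0$. Then
\[
\Delta\Ecal=\sqrt\eps\sum_{i=0}^1\int_{\R^2}\sqrt{f_i}\,\bigg(\sqrt a+\frac{\kappa}{(1+|v_i|^2)^{1/4}}\log\frac{a-1}{\sqrt\eps}\bigg)\de x
+o\Big(\sqrt\eps\,\Big(\sqrt a+\log\frac{a-1}{\sqrt\eps}\Big)\Big),
\]
and the constant $\kappa$ satisfies
\begin{equation}\label{eq:kappa}
0.575<\frac1{\sqrt{2\pi}\,\log2}\leq\kappa\leq\frac1{2^{5/4}\log2}<0.607.
\end{equation}
\item[(ii)] Let $n\geq4$ and fix $a>1$. Then
\[
\lim_{\eps\to0}\eps^{-\frac1{n-1}}\Delta\Ecal=\sum_{i=0}^1\int_{\R^{n-1}}\theta(a,v_i)\,f_i^{\frac{n-2}{n-1}}\de x.
\]
\end{enumerate}
\end{theorem}

In the geometry of \cite{BW17} we have $v_i=0$. The leading term is then $2|A|\sqrt\eps\,(\sqrt a+\kappa\log\frac{a-1}{\sqrt\eps})$ for $n=3$ and $2\theta(a,0)|A|\eps^{1/(n-1)}$ for $n\geq4$. If the source is replaced by a point mass at the origin, the leading term for $n=3$ and fixed $a$ is $\frac\kappa2\sqrt\eps|\log\eps|\int_A(1+|y|^2)^{-1/4}\de y$.

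For branched transport, we say that a finite measure $\mu$ satisfies the \emph{tube condition} with constant $K$ if
\begin{equation}\label{eq:tube}
\mu(\{z:\dist(z,\mathfrak l)\leq r\})\leq Kr^{n-1}\qquad\text{for all $r>0$ and all lines $\mathfrak l$ that meet }\spt\mu_1.
\end{equation}
This holds for a bounded, compactly supported density on $\R^n$. It also holds for such a density on a hyperplane disjoint from $\spt\mu_1$, because the relevant lines are then uniformly transversal to the hyperplane.

\begin{theorem}[Energy asymptotics for branched transport]\label{thm:BT}
Let $n\geq2$, let $\mu_0,\mu_1$ be probability measures on $[0,1]^n$, and let $0<\eps<\frac1{n+1}$.
\begin{enumerate}
\item[(i)] Without further assumptions, $\Mcal^\eps\leq\big(C\eps^{-\frac{n-1}2}\big)^\eps\,W_1^{1-n\eps}$ with $C=C(n)$.
\item[(ii)] If $\mu_0$ satisfies \eqref{eq:tube}, then
\[
\Big|\Delta\Mcal-\frac{n-1}2\,W_1\,\eps|\log\eps|\Big|\leq C(n,K)\,\eps.
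\]
\item[(iii)] If $\mu_0$ is absolutely continuous with respect to a measure satisfying \eqref{eq:tube}, then
\[
\lim_{\eps\to0}\frac{\Delta\Mcal}{\eps|\log\eps|}=\frac{n-1}2\,W_1.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
The roles of $\mu_0$ and $\mu_1$ can be exchanged. By scaling, (ii) and (iii) hold for any total mass and any compact supports, with the constant in (ii) depending on both. In particular, $\Delta\Mcal=\frac{n-1}2|A|\eps|\log\eps|+O(\eps)$ in the geometry of \cite{BW17}. A change of the total mass alters $\Delta\Mcal/W_1$ at order $\eps$, so the order of the remainder cannot be improved. Some hypothesis is needed in (iii), since $\Delta\Mcal=O(\eps)$ for finitely supported measures. Part (i) is the inequality of Morel and Santambrogio \cite{MS07} with a constant in which, by (ii), the exponent $\frac{n-1}2$ is optimal.
\end{remark}

\subsection{Properties of the cell problems}

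\begin{proof}[Proof of \eqref{eq:kappa}]
A rectangle of aspect ratio $\sqrt2$ splits into two similar ones. This gives nested tilings of the plane by such rectangles of area $2^{-j}$, each with second moment $2^{-5/2}4^{-j}$ about its centre. Use the $j$th tiling for $t\in[c2^{-j-1},c2^{-j})$, where $c=2^{-5/4}$. On the unit square this time interval costs $\frac c2+\frac{2^{-5/2}}{2c}+o(1)=c+o(1)$ as $j\to\infty$. Hence $h(L)\leq c(L/\log2+2)$, which is the upper bound.

For the lower bound take a hierarchy on the unit square over $[\sigma,e^L\sigma]$ with cost at most $L$, where $L$ is large. Let $\alpha_k$ be the areas of the cells at time $t$, and put
\[
S=\sum_k\alpha_k^2,\qquad H=-\sum_k\alpha_k\log\alpha_k,\qquad\Psi=tN-\frac S{4\pi t}.
\]
Discs minimise the second moment for given area, so $V\geq S/(2\pi)$. Therefore $\Psi'\leq N+V/(2t^2)$ between the finitely many times at which the partition changes. Each change is a sequence of mergers of two cells. Merging cells of areas $\alpha,\alpha'$ at time $t$ lowers $\Psi$ by
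\[
t+\frac{\alpha\alpha'}{2\pi t}\geq\frac{2\sqrt{\alpha\alpha'}}{\sqrt{2\pi}}.
\]
It lowers $H$ by at most $2\sqrt{\alpha\alpha'}\log2$. This is the inequality $-p\log p-(1-p)\log(1-p)\leq\sqrt{4p(1-p)}\,\log2$ for the binary entropy, see \cite{To01}. Thus, if the partition does not change at the times $t_1<t_2$, the cost is at least
\[
\Psi(t_2)-\Psi(t_1)+\frac{H(t_1)-H(t_2)}{\sqrt{2\pi}\,\log2}.
\]
By averaging with respect to $\mathrm dt/t$ we can choose $t_1\leq e^{\sqrt L}\sigma$ and $t_2\geq e^{L-\sqrt L}\sigma$ such that $tN+S/(4\pi t)\leq\sqrt L$ at both times. Then $|\Psi(t_i)|\leq\sqrt L$ and
\[
H(t_1)-H(t_2)\geq-\log S(t_1)-\log N(t_2)\geq L-2\sqrt L-\log(4\pi L).
\]
Now divide by $L$ and let $L\to\infty$.
\end{proof}

\begin{lemma}[Hierarchies on general sets]\label{lem:hier}
Let $B\subset\R^2$ be compact, and let $\tau\to0$ and $L=\log(\tau/\sigma)\to\infty$.
\begin{enumerate}
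\item[(i)] For every fixed $\eta>0$ there are hierarchies on $B$ over $[\sigma,\tau]$ of cost at most $((\kappa+\eta)|B|+o(1))L$ in which $\Pcal_t$ has $O(1/t)$ cells, all of diameter $O(\sqrt t)$.
\item[(ii)] If $B'\subset B$ are Borel sets with $|B\setminus B'|\to0$, then $F(B';\sigma,\tau)\geq(\kappa|B|-o(1))L$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Fix a large $L_0$ and a hierarchy on the unit square over some interval $[\sigma_*,e^{L_0}\sigma_*]$ with cost at most $\kappa L_0+1\leq L_0$. By averaging there is $L_1\in[L_0-\sqrt{L_0},L_0]$ such that $V(\tau_*)\leq2\sqrt{L_0}\,\tau_*$ at the time $\tau_*=e^{L_1}\sigma_*$.

Put $\tau_k=e^{-kL_1}\tau$ and $I_k=(\tau_{k+1},\tau_k]$ for $0\leq k\leq m=\lfloor L/L_1\rfloor$. For $t\in I_k$, define $\Pcal_t$ by rescaling the fixed hierarchy to a square of side $\sqrt{\tau_k/\tau_*}$, repeating it periodically and restricting it to $B$. Since $B$ is compact, the squares that meet $B$ have total area at most $b=|B|+o(1)$, uniformly in $k$. So the cost on $I_k$ is at most $b(\kappa L_0+1)$, and $V(\tau_k)\leq2b\sqrt{L_0}\,\tau_k$.

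Partitions from different intervals $I_k$ need not be nested. We correct this starting from the finest scale. On $I_m$ let $\tilde\Pcal_t=\Pcal_t$. Given $\tilde\Pcal_{\tau_{k+1}}$, choose a uniformly distributed random point in each of its cells (any point in a null cell), and let $g(x)$ be the point chosen in the cell of $x$. Put $\tilde\Pcal_t=g^{-1}(\Pcal_t)$ for $t\in I_k$. This is a hierarchy with at most $N(t)$ cells at time $t$. Let $\tilde V(t)$ be the expectation of its second moment. For $t\in I_k$ we have
\[
\mathbb E\int_B|g-M_t\circ g|^2\de x=V(t),\qquad\mathbb E\int_B|x-g(x)|^2\de x=2\tilde V(\tau_{k+1}).
\]
Since $M_t\circ g$ is constant on the cells of $\tilde\Pcal_t$, Minkowski's inequality gives $\tilde V(t)^{1/2}\leq V(t)^{1/2}+(2\tilde V(\tau_{k+1}))^{1/2}$. For large $L_0$, induction yields $\tilde V(\tau_k)\leq8b\sqrt{L_0}\,\tau_k$. By Minkowski's inequality in $t$, the expected cost on $I_k$ is then at most
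\[
b\big(\sqrt{\kappa L_0+1}+\sqrt8\,L_0^{1/4}\big)^2\leq b(\kappa+\eta)L_1
\]
if $L_0$ is large enough. Hence some realisation has the required cost. The maximal cell diameter $D_k$ on $I_k$ satisfies $D_k\leq\sqrt{2\tau_k/\tau_*}+2D_{k+1}$, so $D_k=O(\sqrt{\tau_k})$. The bound on the number of cells is clear from periodicity.

(ii) Take a square $Q\supset B$ and a compact set $B''\subset Q\setminus B$ with $|Q\setminus(B\cup B'')|<\eta$. Eventually $Z=Q\setminus(B'\cup B'')$ has area at most $\eta$. Partitioning $Z$ by dyadic squares of side comparable to $\eta^{-1/4}\sqrt t$ shows that $F(Z;\sigma,\tau)\leq C_Q\sqrt\eta\,L$ for small $\tau$. Scaling, subadditivity and (i) give
\[
|Q|h(L)\leq F(Q;\sigma,\tau)\leq F(B';\sigma,\tau)+\big((\kappa+\eta)|Q\setminus B|+C_Q\sqrt\eta+o(1)\big)L.
\]
Since $h(L)/L\to\kappa$ and $\eta$ is arbitrary, the claim follows.
\end{proof}

We will apply this lemma to the weighted cost
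\begin{equation}\label{eq:weighted}
\Fcal=\int_\sigma^\tau\Big(\eps\jb{\bar v}N(t)+\frac1{2t^2}\int_Bq(x-M_t(x))\de x\Big)\de t,
\end{equation}
where $q$ is the form from \eqref{eq:psi2}. Write $q(p)=\jb{\bar v}^{-2}|\mathsf Sp|^2$ with $\det\mathsf S=1$. The substitution $x'=\mathsf Sx$, $t'=\sqrt{\eps\jb{\bar v}^3}\,t$ preserves areas and ratios of times, and it gives
\begin{equation}\label{eq:rescale}
\Fcal=\sqrt{\eps/\jb{\bar v}}\;\cdot\;(\text{cost of the transformed hierarchy}).
\end{equation}
The link between $\Fcal$ and networks is the following identity, valid for any Lipschitz function $Y$:
\begin{equation}\label{eq:hardy}
q(\dot Y)=\frac{q(Y-t\dot Y)}{t^2}+\frac{\mathrm d}{\mathrm dt}\frac{q(Y)}t.
\end{equation}

\begin{lemma}[Boundary layer problem]\label{lem:theta}
We have $\theta_T\geq1/C$ and $|\theta_T(a,v)-\theta_T(a,v')|\leq CT|v-v'|$. If $B$ is compact, $s\to0$, and $B'\subset B$ are Borel sets with $|B\setminus B'|\to0$, then $\liminf s^dG_T(B'/s)\geq\theta_T|B|$.
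\end{lemma}
\begin{proof}
A curve from $(x,0)$ to height $T$ leaves the open unit ball $U_x$ about $(x,0)$. Hence $\phi_\Sigma(x)\geq(a-1)(1-\hd^1(\Sigma\cap U_x))$. Integration over $[0,R]^d$ gives $\int\phi_\Sigma\geq(a-1)(R^d-C\hd^1(\Sigma))$, so $\theta_T\geq1/C$.

The empty network shows that $G_T(Z)\leq CT|Z|$. By Lemma~\ref{lem:excess}, replacing $v$ by $v'$ increases $\phi_\Sigma$ by at most $C|v-v'|(T+\phi_\Sigma)$. These two facts give the Lipschitz bound.

Covering a compact set $B''$ by cubes of side $Rs$ and then optimising $R$ shows that $\limsup s^dG_T(B''/s)\leq\theta_T|B''|$. Take a cube $Q$ and sets $B''$, $Z$ as in the previous proof. Then
\[
\theta_T|Q|\leq s^dG_T(Q/s)\leq s^dG_T(B'/s)+\theta_T|Q\setminus B|+CT\eta+o(1).\qedhere
\]
\end{proof}

\section{Upper bounds via constructions along transport rays}\label{sec:upper}

\subsection{Scales and localisation for urban planning}\label{sec:scales}

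The height $s$ of the boundary layer and the energy scale $\omega$ are defined by
\begin{align*}
n=3:&\quad s=\frac{\sqrt\eps}{\min\{1,a-1\}},\quad L=\log\frac1s,\quad\Lambda=\sqrt a+L,\quad\omega=\sqrt\eps\,\Lambda;\\
n\geq4:&\quad s=\omega=\eps^{1/d}.
\end{align*}
In both cases $s\to0$, $\eps\leq s^d$ and $\eps^{2/(d+2)}=o(\omega)$. For $n=3$ we have $\Lambda\to\infty$ and $0\leq\log\frac{a-1}{\sqrt\eps}-L\leq2\log\Lambda$. So the term $i=0$ in Theorem~\ref{thm:UP} corresponds to the energy $\Phi(\R^d)+o(\omega)$, where
\[
\Phi(B)=\sqrt\eps\int_B\sqrt{f_0}\,\big(\sqrt a+\kappa\jb{v_0}^{-1/2}L\big)\de x\quad(n=3),\qquad
\Phi(B)=s\int_B\theta(a,v_0)f_0^{1-1/d}\de x\quad(n\geq4).
\]

\begin{definition}[Pieces]
A \emph{$\delta$-piece} is a compact subset $B$ of some $\Omega_K$ with $|B|>0$ on which the singular part of $\nu_0$ vanishes and on which $\bar f\leq f_0\leq(1+\delta)\bar f$ and $|v_0-\bar v|\leq\delta$, for some constants $\bar f>0$ and $\bar v\in\R^d$.
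\end{definition}

By inner regularity, for all $\delta,\eta>0$ there are finitely many disjoint $\delta$-pieces $B_1,\dots,B_m$ and a compact Lebesgue null set $B_0$ such that
\begin{equation}\label{eq:decomp}
\nu_0\big(\R^d\setminus(B_0\cup B_1\cup\dots\cup B_m)\big)\leq\eta.
\end{equation}

Let $w_*$ be any fixed multiple of $\eps^{1/(d+2)}$. The \emph{hub} of the ray $(x,y)$ is the point $([\frac{x+y}2]_{w_*},\frac12)$. For a Borel set $B\subset\R^d$ put
\[
U(B)=\inf_\Sigma\Big\{\eps\hd^1(\Sigma)+\int_{\{x\in B\}}\inf_\gamma\ex^\Sigma_{y-x}(\gamma)\de\Pi(x,y)\Big\},
\]
where $\Sigma$ is polygonal and $\gamma$ runs from $(x,0)$ to the hub. Taking unions of networks shows that $U$ is subadditive. If $U'$ is the same quantity for the upper half, then routing every particle through its hub gives
\begin{equation}\label{eq:split}
\Delta\Ecal\leq U(\R^d)+U'(\R^d).
\end{equation}

\begin{remark}[Normalisation]\label{rem:norm}
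Divide $\nu_0$, $\nu_1$ and $\eps$ by a fixed $\lambda>0$, and keep $w_*$. This divides all energies by $\lambda$, and it divides $\Phi$ by $\lambda$ up to an error $o(\omega)$. It multiplies $\omega$ by $\lambda^{-1/d}+o(1)$. When dealing with a single piece we may therefore assume $\bar f=1$.
\end{remark}

\subsection{Backbone and feeder networks}

Let $t_j=2^{-j}$ for $2\leq j\leq J$, where $t_J\in[s,2s)$, and put
\[
w_j=(\eps t_j^2)^{\frac1{d+2}}\leq t_j,\qquad c_j=\frac{w_j^2}{t_j}=\frac{\eps t_j}{w_j^d}=
\begin{cases}\sqrt\eps&d=2,\\ s\,(s/t_j)^{\frac{d-2}{d+2}}&d\geq3.\end{cases}
\]
Then $\sum_jc_j\leq C\omega$, and $c_j=o(\omega)$ for each fixed $j$. To a ray with starting point $x$ and slope $v$ we assign the \emph{nodes} $p_j=([x+t_jv]_{w_j},t_j)$, and we let $p_1$ be its hub. \emph{Level $j$ of the backbone} over a compact set $B$ is the union of the segments $[p_j,p_{j-1}]$ over all rays that start in $B$.

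\begin{lemma}[Backbone]\label{lem:backbone}
For $j\geq3$ every ray satisfies $\ex_v([p_j,p_{j-1}])\leq Cc_j$, and $\eps$ times the length of level $j$ is at most $C|B^{Ct_j}|c_j$. For $j=2$ both quantities are $o(\omega)$.
\end{lemma}
\begin{proof}
The bound on the excess is Lemma~\ref{lem:excess}(i). There are at most $|B^{Ct_j}|w_j^{-d}$ nodes $p_j$. By Lemma~\ref{lem:rays}, the slopes of two rays with the same node $p_j$ differ by at most $Cw_j/t_j$. At height $t_{j-1}$ these rays are therefore within distance $Cw_j$ of each other. So at most $C$ segments of level $j$ start at each node, and they have length at most $Ct_j$. For $j=2$ the same argument gives the bound $O(c_2)$.
\end{proof}

\begin{lemma}[Feeder network in 3D]\label{lem:feeder}
Let $d=2$, let $B$ be compact and put $r=2\sqrt{\eps/a}$. Suppose that every ray starting in $B$ is assigned a target point within distance $O(w_J)$ of $(x+t_Jv,t_J)$, and that there are $O(w_J^{-2})$ targets. Then there is a polygonal network $\Sigma$ with $\eps\hd^1(\Sigma)\leq\frac12\sqrt{a\eps}\,|B|+o(\omega)$ such that each $(x,0)$ is joined to its target by a curve with
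\[
\ex_v^\Sigma\leq a\dist(x_1,r\Z)+O(\sqrt\eps).
\]
\end{lemma}
\begin{proof}
If $a\leq2$, take $\Sigma=\emptyset$ and straight segments. They have excess $O(c_J)$ and length $O(s)$, and $(a-1)s=\sqrt\eps$.

If $a>2$, then $t_J$ and $w_J$ are comparable to $\sqrt\eps$. Consider the squares of the grid $\sqrt\eps\,\Z^2$ that meet $B$, placed at height $0$. Let $\Sigma$ contain the boundary of each such square and its intersection with the lines $\{x_1\in r\Z\}$. These have total length at most $(|B|+o(1))/r+O(\eps^{-1/2})$. Also join a corner of each square to the targets of the rays starting in it. Each target receives $O(1)$ segments of length $O(\sqrt\eps)$, which adds the length $O(\eps^{-1/2})$. From $x$ one reaches $\Sigma$ within distance $\dist(x_1,r\Z)$, and then reaches the target along a path in $\Sigma$ of length $O(\sqrt\eps)$.
\end{proof}

Note that $a\dist(x_1,r\Z)\leq\sqrt{a\eps}$. Since $r\to0$, the integral of this function over $B$ is $(\frac12|B|+o(1))\sqrt{a\eps}$.

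\begin{lemma}[Rough bound]\label{lem:rough}
Let $B$ be compact. Let $Z\subset B$ be Borel sets, possibly depending on $\eps$ and $a$, with $\nu_0(Z)\leq\eta$. Then
\[
\limsup U(Z)/\omega\leq C\eta^{1-1/d}|B|^{1/d}.
\]
Moreover $\theta\leq C$ if $d\geq3$.
\end{lemma}
\begin{proof}
Use the backbone over $B$. Join $(x,0)$ to $p_J$ by Lemma~\ref{lem:feeder} if $d=2$, and by a straight segment with $\ex_v^\Sigma\leq Cs$ if $d\geq3$. We have $|B^{Ct_j}|\to|B|$ as $j\to\infty$, and each fixed level contributes $o(\omega)$. Hence $U(Z)\leq C(\eta+|B|)\omega+o(\omega)$. By Remark~\ref{rem:norm} this improves to $\limsup U(Z)/\omega\leq C(\lambda^{-1/d}\eta+\lambda^{1-1/d}|B|)$ for every $\lambda>0$. Now optimise $\lambda$.

For the last claim let $\nu_0$ be Lebesgue measure on $[0,1]^d$ and let $\nu_1$ be its translate by $v$. The translation is an optimal coupling. Stopping all curves at height $Ts$ and dilating by $1/s$ gives $s\theta_T(a,v)\leq U([0,1]^d)\leq Cs$ for small $s$.
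\end{proof}

\subsection{Upper bound for urban planning}

\begin{proposition}[Upper bound on a piece]\label{prop:upper}
For every $\eta>0$ there is $\delta>0$ such that every $\delta$-piece $B$ satisfies $U(B)\leq(1+\eta)\Phi(B)+o(\omega)$.
\end{proposition}

This implies the upper bound in Theorem~\ref{thm:UP}. Indeed, use the decomposition \eqref{eq:decomp} and apply Lemma~\ref{lem:rough} to $B_0$ and to the remainder. This gives $U(\R^d)\leq(1+\eta)\Phi(\R^d)+C\eta^{1-1/d}\omega+o(\omega)$. Since $\Phi(\R^d)=O(\omega)$ and $\eta$ is arbitrary, we conclude with \eqref{eq:split}.

In the proof of the proposition we assume $\bar f=1$ and write $v=v_0(x)$.

\subsubsection{Upper bound in 3D}

By Lemma~\ref{lem:hier}(i) and \eqref{eq:rescale} there is a hierarchy on $B$ over $[t_J,\frac14]$ with
\[
\Fcal\leq(\kappa+\delta)\sqrt{\eps/\jb{\bar v}}\,|B|L+o(\omega),
\]
in which $\Pcal_t$ has $O(1/(\sqrt\eps\,t))$ cells of diameter $O(\eps^{1/4}\sqrt t)$. Choose a point in each cell of $\Pcal_{1/4}$, and let $\hat x$ be the point chosen in the cell of $x$. Define
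\[
X(x,t)=t\Big(4\hat x+v_0(\hat x)+\int_t^{1/4}\frac{M_{t'}(x)}{t'^2}\de t'\Big),\qquad t_J\leq t\leq\tfrac14.
\]
Then $X-t\dot X=M_t$. The function $X$ is piecewise affine in $t$, and $X(\cdot,t)$ is constant on the cells of $\Pcal_t$. So the graphs of the functions $X(x,\cdot)$ form a polygonal network with at most $N(t)$ pipes at height $t$.

The deviation $Y=X-x-tv$ from the ray satisfies $Y-t\dot Y=M_t-x$, that is, $(Y/t)'=(x-M_t)/t^2$. Since $v_0$ is Lipschitz on $B$, we have $Y(\frac14)=O(\eps^{1/4})$. Integration gives
\[
|Y|/t+|\dot Y|=O(\eps^{1/4}t^{-1/2}).
\]
As $t_J\geq\sqrt\eps$, there is a constant $K'$ such that $|\dot Y|\leq\delta$ for $t\geq K't_J$. The heights in $[t_J,K't_J]$ contribute $O(\sqrt\eps)$ to $\eps$ times the length and, by \eqref{eq:psi1}, to the excess. At larger heights $\jb{\dot X}\leq(1+2\delta)\jb{\bar v}$, and \eqref{eq:psi2} applies. By \eqref{eq:hardy},
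\[
\int_{t_J}^{1/4}q(\dot Y)\de t\leq\int_{t_J}^{1/4}\frac{q(x-M_t)}{t^2}\de t+O(\sqrt\eps).
\]
So this part of the construction costs at most $(1+C\delta)\Fcal+O(\sqrt\eps)$.

At height $\frac14$ there are $O(\eps^{-1/2})$ pipes. The rays that use a given one of them have $O(1)$ different hubs. We join each pipe to these hubs by segments, at total cost $O(\sqrt\eps)$ by Lemma~\ref{lem:excess}(i). At the bottom we apply Lemma~\ref{lem:feeder} with the targets $(X(x,t_J),t_J)$, at cost at most $(1+\delta)\sqrt{a\eps}\,|B|+o(\omega)$. Altogether $U(B)\leq(1+C\delta)\Phi(B)+o(\omega)$.\qed

\subsubsection{Upper bound in $n$D for $n\geq4$}

Let $k$ be large, $T=e^{k^4}$ and $\delta=1/(k^2T)$. Choose $R$, a polygonal network $\Sigma$ and curves $\gamma_x$ from $(x,0)$ to height $T$ such that $\xi(x)=\ex_{\bar v}^\Sigma(\gamma_x)$ satisfies
\[
\hd^1(\Sigma)+\int_{[0,R]^d}\xi\de x\leq\big(\theta_T(a,\bar v)+\tfrac1k\big)R^d\leq CR^d.
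\]
Since $\phi_\Sigma$ is Lipschitz, each $\gamma_x$ can be taken to be a short horizontal segment followed by one of finitely many curves. This ensures measurability.

\emph{Choice of a cross-section.} Let $N(t)$ be the number of points of $\Sigma$ at height $t$. Let $Z_t$ be the set of $x$ for which the first point of $\gamma_x$ at height $t$ is not in $\Sigma$. Then $\int_1^T(N(t)+(a-1)|Z_t|)\de t\leq CR^d$. So we can fix $t\in[1,T]$ with
\[
N(t)+|Z_t|\leq\frac{CR^d}{k^4t}.
\]
Call $x$ \emph{good} if $x\notin Z_t$ and $\xi(x)\leq k$. The other points fill at most a fraction $C/k$ of the cube. Stop each good curve when it reaches height $t$, and call its endpoint a \emph{station}. By Lemma~\ref{lem:excess}(ii) the stopped curve has length at most $Ckt$, and its station is within distance $Ck\sqrt t$ of $(x+t\bar v,t)$.

\emph{The boundary layer.} Shrink this configuration by the factor $s$ and place a copy over each cube of the grid $Rs\Z^d$ that meets $B$. Stations of different copies are regarded as different. Replacing $\bar v$ by $v$ raises the excess of a good curve by at most $C\delta kTs\leq Cs/k$. So all good points of $B$ reach their stations at a total cost of at most $s|B|(\theta_T(a,\bar v)+C/k)+o(s)$. By Lemma~\ref{lem:rough}, the remaining points of $B$ reach their hubs at cost at most $Ck^{1/d-1}s|B|+o(s)$.

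\emph{From the stations to the hubs.} Let $j$ be such that $t_j\in[k^3ts,2k^3ts)$. For each station in use, select one ray that uses it, with slope $\hat v$ say. Join the station to the node $p_j$ of this ray. By the bound on $N(t)$, $\eps$ times the total length of these segments is at most $Cs|B|/k+o(s)$. By Lemma~\ref{lem:excess}(i), each of them has
\[
\ex_{\hat v}\leq C(k^2ts^2+w_j^2)/t_j\leq Cs/k+Cc_j.
\]
All users of the station take this segment, follow the nodes of the selected ray up to $p_2$, and then go straight to their own hubs. They start in the same small cube as the selected ray, so $|v-\hat v|=O(s)$. Since $s=o(w_*)$, each node $p_2$ has to be joined to only $O(1)$ hubs, and this last step costs $o(s)$. Up to $p_2$, Lemma~\ref{lem:excess}(iii) gives $\ex_v\leq2\ex_{\hat v}+O(s^2)$. By Lemma~\ref{lem:backbone}, the levels $2,\dots,j$ of the backbone therefore cost at most $Ck^{-3\frac{d-2}{d+2}}s|B|+o(s)$.

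By Lemma~\ref{lem:theta} we have $\theta_T(a,\bar v)\leq\theta(a,v)+C/k$ on $B$, and $\theta\geq1/C$. Taking $k$ large proves Proposition~\ref{prop:upper}.\qed

\subsection{Upper bound for branched transport}

\begin{proof}[Proof of Theorem~\ref{thm:BT}(i)]
Let $\Pi$ be an optimal coupling for $W_1$. We replace each ray by a polygon. Let $x\neq y\in[0,1]^n$ be the ends of a ray, and let $i$ be the first index with $|y_i-x_i|\geq|y-x|/\sqrt n$. For $t$ between $x_i$ and $y_i$ put $\rho(t)=\min\{|t-x_i|,|t-y_i|\}$. Decompose the open interval between $x_i$ and $y_i$ into the maximal closed dyadic intervals $D$ on which $\rho\geq|D|$. Then $|D|\leq\rho\leq4|D|$ on $D$, and at most eight intervals have a given length.

For each endpoint $t$ of one of these intervals, take the point of the ray with $i$th coordinate $t$. Round its other coordinates to the grid of mesh $\sqrt\eps\,2^{\lfloor\log_2\rho(t)\rfloor}$. Joining consecutive rounded points gives an infinite polygon from $x$ to $y$. Let $e$ be the direction of the ray. By Lemma~\ref{lem:excess}(i), the segment $\zeta$ over $D$ satisfies $|\zeta|-e\cdot\zeta\leq C\eps|D|$. Hence the polygon has length at most $(1+C\eps)|y-x|$. These polygons, distributed according to $\Pi$, form an irrigation pattern. Particles with $x=y$ stay at rest.

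We say that a segment has generation $k$ if $|D|=2^{-k}$, and we count the segments of generation $k$. There are at most $C2^k$ choices for $i$, for $D$ and for the two meshes. Given these, there are at most $C(2^k/\sqrt\eps)^d$ choices for the vertex over the left end of $D$. By Lemma~\ref{lem:rays}, the directions of two rays that share all these data differ by at most $C\sqrt\eps$. So only $C$ choices remain for the other vertex. The distinct segments of generation $k$ thus have total length at most $C\eps^{-d/2}2^{kd}$.

Let $m_S$ be the mass that uses the segment $S$, and put $\lambda_k=\sum m_S\len S$, summed over generation $k$. Then $\sum_k\lambda_k\leq(1+C\eps)W_1$ and $\lambda_k\leq C\min\{2^{-k},W_1\}$. On $S$ we have $m_\chi\geq m_S$. Two applications of H\"older's inequality give
\begin{align*}
\Mcal^\eps\leq\sum_Sm_S^{1-\eps}\len S&\leq(C\eps^{-d/2})^\eps\sum_k\lambda_k^{1-\eps}2^{kd\eps}\\
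&\leq(C\eps^{-d/2})^\eps\Big(\sum_k\lambda_k\Big)^{1-(n+1)\eps}\Big(\sum_k(\lambda_k^n2^{kd})^{\frac1{n+1}}\Big)^{(n+1)\eps}.
\end{align*}
Since $\lambda_k^n2^{kd}\leq C\min\{2^{-k},W_1^n2^{kd}\}$, the last sum is at most $CW_1^{1/(n+1)}$. This proves (i).
\end{proof}

Expanding in $\eps$ and using $W_1\leq\sqrt n$, we obtain $\Delta\Mcal\leq\frac d2W_1\eps|\log\eps|+C\eps$. This is the upper bound in (ii) and (iii).

\section{Lower bounds based on the Kantorovich potential}\label{sec:lower}

\subsection{Reduction to forests}

\begin{definition}[Forest]
A \emph{forest} in the lower half of the slab consists of the following data.
\begin{itemize}
\item A finite rooted forest in the sense of graph theory. Its vertices are placed at heights in $[0,\frac12]$, its roots are at height $\frac12$, and its edges are straight. Edges that happen to cross or overlap in $\R^n$ are not identified.
\item A set of edges, called \emph{pipes}, such that every edge between a pipe and its root is a pipe.
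\item A Borel map that assigns to each $x\in\spt\nu_0$ a vertex at height $0$.
\end{itemize}
The curve $\gamma_x$ goes straight from $(x,0)$ to the assigned vertex and then along the forest to the root. Its length before the first pipe is denoted by $\ell(x)$. The energy of the forest is
\[
E=\eps\cdot(\text{total length of the pipes})+\int\big(\ex_u(\gamma_x)+(a-1)\ell(x)\big)\de\nu_0(x).
\]
\end{definition}

\begin{lemma}[Reduction to forests]\label{lem:forest}
There are forests in the two halves of the slab whose energies satisfy $E+E'\leq\Delta\Ecal+o(\omega)$.
\end{lemma}
\begin{proof}
Fix $\eps$, $a$ and a network $\Sigma$. For $z$ at height at most $\frac12$, let $\phi(z)$ be the infimum of $\ex_u^\Sigma$ over all curves that start at $z$ and stop on first reaching height $\frac12$. Define $\phi'$ symmetrically in the upper half. Then $d_\Sigma(z,z')-u(z')+u(z)\geq\phi(z)+\phi'(z')$ for $z$ at height $0$ and $z'$ at height $1$. So for any coupling the energy of $\Sigma$ exceeds $W_1$ by at least
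\begin{equation}\label{eq:half}
\eps\hd^1(\Sigma\cap\{t<\tfrac12\})+\int\phi\de\mu_0
\end{equation}
plus the same expression for the upper half. It suffices to find a forest whose energy exceeds \eqref{eq:half} by an arbitrarily small amount.

Round $x$ to a very fine grid. Since $\phi$ is Lipschitz, the error is arbitrarily small, as is the cost of the initial segments. For each of the finitely many grid points choose an injective curve that attains $\phi$ up to an error $\eta$. Go through these curves in turn. Follow each one until it first meets a curve treated before, and continue along that curve. Every final part of a curve that is optimal up to some error is optimal up to the same error. By induction, the $k$th modified curve is therefore optimal up to $k\eta$, and $\eta$ can be as small as we like.

The modified curves form a finite forest whose edges are arcs with disjoint interiors. If $m$ is the mass on an edge $S$, then
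\[
\eps\hd^1(S\cap\Sigma)+m\big(\len S+(a-1)\len(S\setminus\Sigma)\big)\geq\min\{m+\eps,am\}\len S.
\]
Project the vertices onto $\{0\leq t\leq\frac12\}$ and straighten the edges. This does not increase any length. It fixes the grid points and the roots, so the terms involving $u$ do not change. Declare an edge to be a pipe if $m+\eps<am$. This is admissible because $m$ increases towards the roots.
\end{proof}

\subsection{Lower bound for urban planning}

Take the forest of Lemma~\ref{lem:forest} and disjoint $\delta$-pieces $B_1,\dots,B_m\subset\Omega_K$. Fix a small $\rho\in(0,\frac12)$, and truncate each curve $\gamma_x$ with $x\in\bigcup_kB_k$ at length $\rho$. Let $\xi(x)$ be the excess $\ex_v$ of the truncated curve, where $v=v_0(x)$. By \eqref{eq:freeze} and Lemma~\ref{lem:excess}(ii),
\[
\ex_u(\gamma_x)\geq(1-CK\rho)\,\xi(x)\geq(1-\delta)\,\xi(x)
\]
if $\rho$ is small enough. For a piece $B$ let $\Sigma_B$ be the closure of the part of the pipes that is used by the truncated curves starting in $B$, and put
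\[
E(B)=\eps\len\Sigma_B+\int_B\big(\xi+(a-1)\ell\big)\de\nu_0.
\]
For small $\rho$ the sets $\Sigma_{B_k}$ are disjoint, so
\begin{equation}\label{eq:local}
(1-\delta)\sum_kE(B_k)\leq E.
\end{equation}
In particular $E(B)=O(\omega)$ by the upper bound. By Lemma~\ref{lem:excess}(ii) there is a constant $\tau=\rho/C$ such that every truncated curve with $\xi\leq\tau$ reaches height $\tau$.

For $n\geq4$ let $\Phi_T$ be defined like $\Phi$, with $\theta_T$ in place of $\theta$. For $n=3$ put $\Phi_T=\Phi$.

\begin{proposition}[Lower bound on a piece]\label{prop:lower}
Let $\eta>0$ and $T\geq1$. If $\delta$ is small enough, then every $\delta$-piece $B$ satisfies $E(B)\geq(1-\eta)\Phi_T(B)-o(\omega)$.
\end{proposition}

This implies the lower bound in Theorem~\ref{thm:UP}. Indeed, take $\delta\leq\eta$ and pieces as in \eqref{eq:decomp}. By H\"older's inequality, their complement contributes at most $C\eta^{1-1/d}\omega$ to $\Phi_T(\R^d)$. As $\eta$ is arbitrary, \eqref{eq:local} gives $E\geq\Phi_T(\R^d)-o(\omega)$. Now let $T\to\infty$, using monotone convergence, and apply Lemma~\ref{lem:forest}.

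In the proof of the proposition we again assume $\bar f=1$, so that $f_0\geq1$ on $B$.

\subsubsection{Lower bound in 3D}

We have $E(B)\geq E_1+E_2$, where
\[
E_1=\eps\len(\Sigma_B\cap\{t\leq\sqrt\eps\})+(a-1)\int_B\ell\de x,\qquad E_2=\eps\len(\Sigma_B\cap\{t>\sqrt\eps\})+\int_B\xi\de x.
\]
The two terms of $\Phi(B)$ come from $E_1$ and $E_2$ respectively.

\emph{Step 1: $E_1\geq\sqrt{a\eps}\,|B|-o(\omega)$.} If $a<\Lambda$, then $\sqrt{a\eps}=o(\omega)$. So we may assume $a\to\infty$. Put $r_0=\sqrt{\eps/a}$. For $x\in B$ with $\ell(x)\leq r_0$, the part of $\gamma_x$ between the arclengths $\ell(x)$ and $\sqrt\eps$ lies in $\Sigma_B\cap\{t\leq\sqrt\eps\}$. It has length at least $\sqrt\eps/2$. So if the union of these arcs in the forest has length $\lambda$, it has at most $2\lambda/\sqrt\eps$ components.

The $r$-neighbourhood of a connected planar polygonal set of length $l$ has area at most $2rl+\pi r^2$, as one sees by adding one segment at a time. We apply this to the horizontal projections of the components. For $r\leq r_0$ we get
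\[
|\{x\in B:\ell(x)\leq r\}|\leq2r\lambda\,(1+\pi/\sqrt a).
\]
Integration over $r\in(0,r_0)$ gives $\int_B\ell\de x\geq r_0|B|-r_0^2\lambda(1+\pi/\sqrt a)$. After multiplication by $a$ this yields $(1+o(1))E_1\geq\sqrt{a\eps}\,|B|$.

It remains to prove
\begin{equation}\label{eq:E2}
E_2\geq(1-C\sqrt\delta)\,\kappa\sqrt{\eps/\jb{\bar v}}\,|B|L-o(\omega).
\end{equation}
This is trivial if $L<\sqrt\Lambda$, so we assume $\Lambda\leq L^2$. Put $\sigma=s\Lambda^3$. Then $\sigma\to0$ and $\log(\tau/\sigma)=(1+o(1))L$.

\emph{Step 2: a hierarchy.} Discard the points $x\in B$ with $\xi+(a-1)\ell>\sqrt\eps\Lambda^2$. They have area $O(1/\Lambda)$. The remaining points satisfy $\xi\leq\sigma/\Lambda$ and $\ell\leq\sigma/\Lambda$. So their truncated curves reach height $\tau$, and they run in pipes at all heights above $\sigma/2$.

For $t\in[\sigma/2,\tau]$, put two of these points in the same cell of $\Pcal_t$ if their curves first reach height $t$ at the same point of the forest. Curves that have met stay together, so this defines a hierarchy. Since $N$ is nonincreasing and $\eps\int N\de t\leq E_2$, we have $N(\sigma)=O(\omega/(\eps\sigma))$. Now also discard the cells of $\Pcal_\sigma$ of area less than $\eps\Lambda$. Their total area is $O(\omega\Lambda/\sigma)=O(1/\Lambda)$. We are left with a hierarchy over $[\sigma,\tau]$ on a set $B'$ with $|B\setminus B'|\to0$, all of whose cells have area at least $\eps\Lambda$. From now on $N$, $M_t$ and $\Fcal$ refer to this hierarchy.

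\emph{Step 3: the excess controls the second moments.} For $x\in B'$ and $0\leq t\leq\tau$, let $(X(t),t)$ be the first point of $\gamma_x$ at height $t$. The function $X$ is piecewise affine with finitely many jumps, and $X(0)=x$. A jump corresponds to an arc whose ends have equal height, and the excess of this arc is at least $1-|v|/\jb v$ times the size of the jump. Therefore
\begin{equation}\label{eq:BV}
\int_0^\tau\psi_v(\dot X)\de t+\frac1C\sum|\text{jumps of }X|\leq\xi.
\end{equation}
Call $t$ \emph{regular} if $|\dot X-\bar v|\leq\sqrt\delta$. Put $\tilde v=\dot X$ at regular times and $\tilde v=\bar v$ at all other times. At irregular times, \eqref{eq:psi1} gives
\begin{equation}\label{eq:irregular}
\psi_v(\dot X)\geq\sqrt\delta\,|\dot X-\bar v|/C\geq\delta/C,
\end{equation}
whereas $q(\tilde v-v)\leq\delta^2$. Together with \eqref{eq:psi2} this shows that, for small $\delta$, the inequality $\frac12q(\tilde v-v)\leq(1+C\sqrt\delta)\psi_v(\dot X)$ holds at almost all times.

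Write $X=x+tv+Y+Z$ with $Y(t)=\int_0^t(\tilde v-v)$. By \eqref{eq:BV} and \eqref{eq:irregular} we have $|Z|\leq C\xi/\sqrt\delta$. Consider the point
\[
\tilde M_t=X-t\tilde v=x+(Y-t\dot Y)+Z.
\]
Since $Y$ is Lipschitz with $Y(0)=0$, the identity \eqref{eq:hardy} gives $\int_0^\tau q(Y-t\dot Y)\,t^{-2}\de t\leq\int_0^\tau q(\dot Y)\de t$. Hence
\[
\bigg(\int_\sigma^\tau\frac{q(x-\tilde M_t)}{2t^2}\de t\bigg)^{1/2}\leq\big((1+C\sqrt\delta)\,\xi\big)^{1/2}+\frac{C\xi}{\sqrt{\delta\sigma}}.
\]
The last term is $o(1)\sqrt\xi$, uniformly in $x$, because $\xi\leq\sigma/\Lambda$. For all but finitely many $t$, the point $(X(t),t)$ lies inside an edge of slope $\dot X(t)$. So $\tilde M_t$ is constant on each cell of $\Pcal_t$, and replacing it by the barycentre can only lower the integral over that cell. Thus
\begin{equation}\label{eq:variance}
\int_\sigma^\tau\frac1{2t^2}\int_{B'}q(x-M_t)\de x\de t\leq(1+C\sqrt\delta)\int_B\xi\de x+o(\omega).
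\end{equation}

\emph{Step 4: the length controls the number of cells.} Let $N_{\mathrm{irr}}(t)$ be the number of cells for which $t$ is irregular. By \eqref{eq:BV} and \eqref{eq:irregular}, the irregular times of a point $x$ have measure at most $C\xi(x)/\delta$. All cells have area at least $\eps\Lambda$, so
\[
\eps\int_\sigma^\tau N_{\mathrm{irr}}\de t\leq\frac C{\delta\Lambda}\int_B\xi\de x=o(\omega).
\]
Each of the other cells has its own pipe at height $t$, with length element $\jb{\dot X}\geq(1-\sqrt\delta)\jb{\bar v}$. Hence
\[
\eps\len(\Sigma_B\cap\{t>\sqrt\eps\})\geq(1-\sqrt\delta)\,\eps\jb{\bar v}\int_\sigma^\tau N\de t-o(\omega).
\]
With \eqref{eq:variance} and \eqref{eq:weighted} this gives $E_2\geq(1-C\sqrt\delta)\Fcal-o(\omega)$. Now \eqref{eq:E2} follows from \eqref{eq:rescale} and Lemma~\ref{lem:hier}(ii).\qed

\subsubsection{Lower bound in $n$D for $n\geq4$}

The set $B'=\{x\in B:\xi(x)\leq\tau\}$ satisfies $|B\setminus B'|=O(s)$. For $x\in B'$ stop the truncated curve at height $Ts$. By Lemma~\ref{lem:excess}(ii) and (iii), the stopped curve has
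\[
\ex_{\bar v}^{\Sigma_B}\leq(1+C\delta)\,\xi+(a-1)\,\ell+C\delta Ts.
\]
The image of $\Sigma_B$ in $\R^n$ is polygonal. We dilate by $1/s$ and use $\eps=s^d$ and Lemma~\ref{lem:theta}, with $G_T$ taken at the slope $\bar v$. This gives
\[
(1+C\delta)E(B)+C\delta Ts|B|\geq s^{d+1}G_T(B'/s)\geq s\,\theta_T(a,\bar v)|B|-o(s).
\]
Since $\theta_T\geq1/C$ and $\theta_T$ is Lipschitz in $v$, Proposition~\ref{prop:lower} follows. This completes the proof of Theorem~\ref{thm:UP}.\qed

\subsection{Lower bound for branched transport}

The idea is that two particles with small excess can meet only if each starts near the line along which the other continues. The tube condition then bounds the mass that can share a pipe. To handle particles with large excess, we rank the particles at each point by their excess.

\begin{proposition}[Lower bound on $\Delta\Mcal$]\label{prop:BT}
In the setting of Theorem~\ref{thm:BT}, suppose that the restriction of $\mu_0$ to a Borel set $A$ satisfies \eqref{eq:tube}. Then
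\[
\Delta\Mcal\geq\frac d2\big(W_1-\sqrt n\,\mu_0(\R^n\setminus A)\big)\,\eps|\log\eps|-C(n,K)\,\eps.
\]
\end{proposition}

The choice $A=\R^n$ gives the lower bound in Theorem~\ref{thm:BT}(ii). For (iii), let $A$ be the set where the density of $\mu_0$ with respect to the dominating measure is at most $k$. Then let first $\eps\to0$ and afterwards $k\to\infty$.

\begin{proof}
Let $\chi$ be a pattern of finite cost and write $m=m_\chi\leq1$. Let $x_p$, $y_p$ and $l_p$ be the starting point, the endpoint and the length of $\chi_p$. Put $\xi_p=\ex_u(\chi_p)$ for a potential $u$, so that $\int l_p\de P=W_1+\int\xi_p\de P$. Since $m^{-\eps}\geq1+\eps\log\frac1m$, the cost of $\chi$ exceeds $W_1$ by at least
\begin{equation}\label{eq:BTstart}
\int\xi_p\de P+\eps\int\!\!\int_{\chi_p(I)}\log\frac1{m(z)}\de\hd^1(z)\de P(p).
\end{equation}

\emph{Step 1: ranking the particles.} Put $\zeta_p=\xi_p+\eps$ if $x_p\in A$, and $\zeta_p=\infty$ otherwise. Let $[z]$ be the set of particles that pass through $z$, and define
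\[
m(z,p)=P(\{p'\in[z]:\zeta_{p'}\leq\zeta_p\})\leq m(z).
\]
For every $r>0$ we have $P(\{p\in[z]:m(z,p)\leq r\})\leq r$. By the layer cake formula, $\int_{[z]}\log\frac{m(z)}{m(z,p)}\de P(p)\leq m(z)$. The set $\{m>0\}$ is countably rectifiable \cite[Lemma 6.3]{BCM05}. Since the cost is finite, it contains $\hd^1$-almost all of almost every curve. So Tonelli's theorem applies and gives
\begin{equation}\label{eq:rank}
\int\!\!\int_{\chi_p(I)}\log\frac{m(z)}{m(z,p)}\de\hd^1\de P\leq\int_{\{m>0\}}m\de\hd^1\leq\int l_p\de P.
\end{equation}

\emph{Step 2: the tube estimate.} Let $x_p\in A$, $y_p\in\spt\mu_1$, $z\in\chi_p(I)$ and $r=|y_p-z|\in(0,\sqrt n]$. Take $p'\in[z]$ with $\zeta_{p'}\leq\zeta_p$, and put $\rho=|z-x_{p'}|\leq2\sqrt n$. Then
\[
\rho+r\leq\big(u(z)-u(x_{p'})+\xi_{p'}\big)+\big(u(y_p)-u(z)+\xi_p\big)\leq|y_p-x_{p'}|+2\zeta_p.
\]
If $\varphi$ is the angle between $z-x_{p'}$ and $y_p-z$, it follows that
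\[
\rho r\sin^2\varphi\leq2\rho r(1-\cos\varphi)=(\rho+r)^2-|y_p-x_{p'}|^2\leq4(\rho+r)\zeta_p.
\]
So $x_{p'}$ lies in $A$, at distance $\rho\sin\varphi\leq C\sqrt{\zeta_p/r}$ from the line through $z$ and $y_p$. By \eqref{eq:tube},
\[
m(z,p)\leq CK(\zeta_p/r)^{d/2}.
\]
The function $z\mapsto|y_p-z|$ is $1$-Lipschitz. On $\chi_p(I)$ it takes all values between $0$ and $\lambda_p=|y_p-x_p|\leq\sqrt n$. Since $m(z,p)\leq1$, we conclude that
\begin{equation}\label{eq:perparticle}
\int_{\chi_p(I)}\log\frac1{m(z,p)}\de\hd^1\geq\int_0^{\lambda_p}\Big(\frac d2\log\frac r{\zeta_p}-\log(CK)\Big)\de r\geq\frac d2\,\lambda_p\log\frac1{\zeta_p}-C(n,K).
\end{equation}

\emph{Step 3: conclusion.} We have $\log(1/\zeta_p)=|\log\eps|-\log(1+\xi_p/\eps)$ and $\frac d2\sqrt n\,\eps\log(1+\xi_p/\eps)\leq\frac12\xi_p+C\eps$. For $x_p\notin A$ the left-hand side of \eqref{eq:perparticle} is nonnegative. By \eqref{eq:rank} and \eqref{eq:perparticle}, the quantity \eqref{eq:BTstart} is therefore at least
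\[
\Big(\frac12-\eps\Big)\int\xi_p\de P+\frac d2\,\eps|\log\eps|\int_{\{x_p\in A\}}\lambda_p\de P-C(n,K)\,\eps.
\]
The first term is nonnegative. Since $\int\lambda_p\de P\geq W_1$ and $\lambda_p\leq\sqrt n$, the proposition follows.
\end{proof}

\section{Discussion}\label{sec:discussion}

\subsection{Dependence on the geometry}

The two models respond to the data in opposite ways. In branched transport the leading correction is proportional to the transport distance and does not see the densities. The near-optimal networks of Section~\ref{sec:upper} bundle rays at the transversal scale $\sqrt\eps$. A typical pipe then carries a mass of order $\eps^{(n-1)/2}$, which explains the factor $\frac{n-1}2$. In urban planning with $n\geq3$ the leading correction is a sum of two boundary integrals. Singular parts do not contribute to them, and source and sink influence each other only through the slopes of the rays.

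\subsection{Open cases}

We have not found $\kappa$ or $\theta$ in closed form. The two bounds in \eqref{eq:kappa} differ by less than $6\%$, and we do not claim that either is attained. For $n\geq4$ the parameter $a$ is fixed in Theorem~\ref{thm:UP}. For $n=3$ we exclude the range $a-1=O(\sqrt\eps)$, in which the empty network is already optimal up to a constant factor \cite{BW17}. Planar urban planning is not treated here, since its excess energy comes from the interior of the slab and does not split into two boundary contributions.

\end{document}
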